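\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Qh}{\widehat Q}

\begin{document}

\title{Gaussian fluctuations of successive minimum spanning trees via age-driven random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph $K_n$ independent uniform weights, remove the minimum spanning tree, remove the minimum spanning tree of what remains, and so on. Janson and Sorkin proved that the weight of the $k$th tree converges to a constant $\gamma_k$, and left open a normal limit law and the asymptotics of the variance for $k\ge2$. We solve both problems. The weights, centred at $\gamma_k$ and multiplied by $\sqrt n$, converge jointly to a non-degenerate Gaussian sequence. We give a formula for its covariance $\Sigma_{kl}$ and show that $\Sigma_{kl}=4\min(k,l)+O(1)$. The method comes from the work of Crane, R\'ath and Yeo on forest fires. We assign \emph{ages} to the vertices so that, given the ages, each layer of Kruskal's algorithm is an inhomogeneous random graph, up to a negligible number of edges. The Volterra equation of the associated multitype branching process then yields a martingale that carries all of the fluctuations.
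\end{abstract}

\tableofcontents

\section{Introduction}

A network that has to survive failures can be built in layers. One buys the cheapest connecting structure, then the cheapest one that shares no link with it, and so on. When the costs are random, the first layer is well understood. Later layers are harder, because each is made from the edges left over by its predecessors, and these edges are not independent.

For the complete graph with independent uniform weights, Frieze \cite{Frieze} proved that the weight of the minimum spanning tree $T_1$ tends to $\zeta(3)$. Janson \cite{Janson} proved that its fluctuations are Gaussian and of order $n^{-1/2}$. The successive trees $T_2,T_3,\dots$ were studied by Janson and Sorkin \cite{JS}, who showed that the weight $W^n_k$ of $T_k$ converges in probability to a constant $\gamma_k$. In \cite[Remark 1.9]{JS} they recall the normal limit law, the variance asymptotics and the refined estimates of the mean that are known for $T_1$, and describe their extension to $T_2$ or any later tree as challenging.

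All of the trees can be grown at once by Kruskal's algorithm. Informally, the process is as follows; see \S\ref{ss:model} for the definition.
\begin{itemize}
\item An edge of weight $s/n$ arrives at time $s$.
\item There are forests $F_1,F_2,\dots$, all empty at time $0$.
\item Each arriving edge joins the first forest in which it closes no cycle.
\end{itemize}
The forest $F_k$ eventually becomes $T_k$. Our aim is to describe the joint fluctuations of these forests and of their final weights.

We borrow an idea from the mean field forest fire model. Crane, R\'ath and Yeo \cite{CRY} observed that, conditional on the time since each vertex last burned, the forest fire graph is an inhomogeneous random graph (IRG) whose kernel is the minimum of the two ages. They then used the age distribution as the state of the system, and studied it through a Volterra equation for a multitype branching process. In Kruskal's algorithm, we let the age of a vertex at level $k$ be the time since its level $k$ component first had more than $n^{3/5}$ vertices. If an edge is passed to level $k+1$ precisely when both its ends have positive age, then level $k+1$ is \emph{exactly} an age-driven IRG. This rule changes only about $n^{2/5}$ edges, far fewer than the $\sqrt n$ that would affect the fluctuations.

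Our first main result, Theorem~\ref{thm:weights}, is that $\sqrt n\,(W^n_k-\gamma_k)$, $k\ge1$, converge jointly to a Gaussian sequence. The centring is at $\gamma_k$ itself, so the proof has to control the mean to precision $o(n^{-1/2})$ through $k$ successive phase transitions. The second result, Theorem~\ref{thm:forests}, is a central limit theorem for the sizes of the growing forests. In both results the covariance is expressed through a Markov chain built from the Volterra equation. This chain forgets its starting point, which gives our third result, Theorem~\ref{thm:largek}: the limiting variance of $\sqrt n\,W^n_k$ is $4k+O(1)$.

\section{Statements of results}

We define the model in \S\ref{ss:model}, the age-driven objects in \S\ref{ss:age} and the limiting covariance in \S\ref{ss:chain}. The main results are in \S\ref{ss:main}. Earlier work, open questions and the plan of the proofs follow in \S\S\ref{ss:related}--\ref{ss:overview}.

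\subsection{Successive minimum spanning trees}\label{ss:model}

A \emph{timed edge} is a pair $(\{i,i'\},s)$, where $i\ne i'$ lie in $[n]=\{1,\dots,n\}$ and $s>0$. Let $A$ be a locally finite set of timed edges with distinct times. We write $A(t)$ for the multigraph on $[n]$ formed by the edges with time at most $t$, and $|A(t)|$ for its number of edges. We write $\rej A$ for the set of edges of $A$ whose ends are already connected by earlier edges of $A$.

\begin{definition}[Kruskal's forests]
In the \emph{Poisson model}, $G_1$ is a Poisson process of timed edges with rate $1/n$ for each pair of vertices. For $k\ge1$ put
\[G_{k+1}=\rej G_k,\qquad F_k=G_k\setminus G_{k+1},\qquad T_k=F_k(\infty).\]
An edge with time $s$ has weight $s/n$, and $W^n_k$ is the total weight of $T_k$. In the \emph{exponential model} only the first edge on each pair is retained. In the \emph{uniform model} each retained weight $y$ is also replaced by $1-e^{-y}$.
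\end{definition}

These are the three models of \cite{JS}. The last two are $K_n$ with independent $\mathrm{Exp}(1)$ or $U(0,1)$ weights. In those two, $T_k$ may fail to span, with probability tending to $0$, so moments are only considered in the Poisson model. \emph{We work in the Poisson model unless we say otherwise.} There
\begin{equation}\label{eq:Wint}
W^n_k=\frac1n\int_0^\infty\big(n-1-|F_k(t)|\big)\,dt .
\end{equation}

\subsection{Age-driven random graphs and branching processes}\label{ss:age}

\begin{definition}[Age-driven IRG]
Given \emph{birth times} $x\in[0,\infty]^n$, let $H(x)$ be a Poisson process of timed edges in which $\{i,i'\}$ appears at rate $1/n$ at times greater than $x(i)\vee x(i')$.
\end{definition}

At time $t$, a vertex with $x(i)\le t$ has \emph{age} $t-x(i)$. Two vertices of ages $a,a'$ are adjacent with probability $1-e^{-(a\wedge a')/n}$, as in \cite[\S2.2]{CRY}.

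Let $\mathcal D$ be the set of non-decreasing right-continuous functions $\rho:[0,\infty)\to[0,1]$. We put $\rho=0$ on $(-\infty,0)$ and regard $d\rho$ as a measure of birth times. Throughout, $g(y)=1-e^{-y}$, with the convention $g(h\cdot\infty)=1$ for all $h\ge0$.

\begin{definition}[Age-driven branching process]\label{def:bp}
Fix $\rho\in\mathcal D$ and $t\ge0$. An individual of type $x\in[0,t]$ has a Poisson process of children with intensity $(t-x\vee y)\,d\rho(y)$ on $[0,t]$. Let $|\mathcal T_x|$ be its total progeny, including itself, and put
\[v^\rho_t(m)=\int_{[0,t]}\Pp(|\mathcal T_x|=m)\,d\rho(x),\qquad m\in\{1,2,\dots\}\cup\{\infty\}.\]
For $h\ge0$ let $w$ be the largest non-negative solution on $[0,t]$ of
\begin{equation}\label{eq:V}
w(x)=h+\int_x^t q(s)\,ds,\qquad q(s)=\int_{[0,s]}g(w(y))\,d\rho(y),
\end{equation}
and put $Q^\rho_t(h)=q(t)$.
\end{definition}

Equation \eqref{eq:V} is a form of the Volterra equation of \cite[\S5.1]{CRY}. We check in Lemma~\ref{lem:basic} that the largest solution exists and that
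\begin{equation}\label{eq:Qv}
Q^\rho_t(h)=\sum_m v^\rho_t(m)\,g(hm).
\end{equation}
In particular $Q^\rho_t(0)=v^\rho_t(\infty)$. Starting from $\rho_0=1$ on $[0,\infty)$, define for $k\ge1$
\[Q_{k,t}=Q^{\rho_{k-1}}_t,\qquad v_{k,t}=v_t^{\rho_{k-1}},\qquad \rho_k(t)=Q_{k,t}(0).\]
Let $(w_{k,t},q_{k,t})$ be the largest solution of \eqref{eq:V} with $\rho=\rho_{k-1}$ and $h=0$. Finally put
\[I_k(t)=\frac12\int_0^t\rho_k(s)^2\,ds,\qquad N_k=I_{k-1}-I_k,\qquad \gamma_k=\int_0^\infty(1-N_k(t))\,dt .\]
It will follow from Theorem~\ref{thm:weights} that $\gamma_k$ is the constant of \cite{JS}.

\subsection{The displacement chain}\label{ss:chain}

Let $\Omega_j$ be the set of quadruples $\omega=(j,s,m,m')$ with $s\ge0$ and $m,m'\in\{1,2,\dots\}\cup\{\infty\}$, not both infinite. On $\Omega=\bigcup_{j\ge1}\Omega_j$ define the measure
\[\Lambda(d\omega)=\tfrac12\,v_{j,s}(m)\,v_{j,s}(m')\,ds .\]
For $0\le x\le t$ let
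\[
\bar u_{k,t}(x)=\begin{cases}q_{k,t}(x)/\rho_{k-1}(x)&\text{if }\rho_{k-1}(x)>0,\\ g(w_{k,t}(0))&\text{otherwise,}\end{cases}
\qquad \varphi_{k,t}(x)=g(w_{k,t}(x))\,\bar u_{k,t}(x).
\]

\begin{definition}[Displacement chain]\label{def:chain}
For $\omega=(j,s,m,m')$, let $(X_k)_{k\ge0}$ be the non-decreasing Markov chain under $\Pp_\omega$ with $X_k=s$ for $k<j$ and
\begin{align*}
\Pp_\omega(X_j\le t)&=g(m\,w_{j,t}(s))\,g(m'w_{j,t}(s)),&&t\ge s,\\
\Pp_\omega(X_k\le t\mid X_{k-1}=x)&=\varphi_{k,t}(x),&&t\ge x,\ k>j.
\end{align*}
Put $\pi_{k,t}(\omega)=\Pp_\omega(X_{k-1}\le t<X_k)$ and $\psi_k(\omega)=\E_\omega(X_k-X_{k-1})$.
\end{definition}

We show in Lemma~\ref{lem:limits} that these formulas define probability distributions and that $\Lambda(\Omega_j)=1$.

\begin{remark}
The following picture motivates the definition, but is not used in the proofs. Insert an extra edge at time $s$, and suppose that it enters $F_j$ by joining components of sizes $m$ and $m'$. It displaces a later edge of $T_j$, with time $X_j$. That edge displaces an edge of $T_{j+1}$, with time $X_{j+1}$, and so on. The weight of $T_k$ falls by $(X_k-X_{k-1})/n$.
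\end{remark}

\subsection{Main results}\label{ss:main}

\begin{theorem}[Central limit theorem for the weights]\label{thm:weights}
The numbers
\[\Sigma_{kl}=\int_\Omega\psi_k\psi_l\,d\Lambda\]
are finite, and for every $K$ the matrix $(\Sigma_{kl})_{k,l\le K}$ is positive definite. In each of the three models, as $n\to\infty$,
\[\big(\sqrt n\,(W^n_k-\gamma_k)\big)_{k\le K}\ \Rightarrow\ \mathcal N\big(0,(\Sigma_{kl})_{k,l\le K}\big).\]
In the Poisson model we also have $n\operatorname{Cov}(W^n_k,W^n_l)\to\Sigma_{kl}$ and, for some constant $C_k$,
\begin{equation}\label{eq:bias}
\E W^n_k=\gamma_k+O\big(n^{-3/5}(\log n)^{C_k}\big).
\end{equation}
\end{theorem}

By \cite{Janson,JW}, $\Sigma_{11}=6\zeta(4)-4\zeta(3)$. We deduce Theorem~\ref{thm:weights} in \S\ref{ss:proofweights} from the next result, which is proved in \S\ref{ss:brackets}.

\begin{theorem}[Central limit theorem for the forests]\label{thm:forests}
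Let $f^n_k(t)=(|F_k(t)|-nN_k(t))/\sqrt n$. For any compactly supported finite signed measures $\nu_1,\dots,\nu_K$ on $[0,\infty)$,
\[\sum_{k\le K}\int f^n_k\,d\nu_k\ \Rightarrow\ \mathcal N\Big(0,\ \Big\|\sum_{k\le K}\int\pi_{k,t}\,d\nu_k(t)\Big\|^2_{L^2(\Lambda)}\Big).\]
\end{theorem}

The last result is proved in \S\ref{sec:largek}.

\begin{theorem}[The covariance for large $k$]\label{thm:largek}
We have
\[\sup_{k,l\ge1}|\Sigma_{kl}-4\min(k,l)|<\infty .\]
\end{theorem}

So if $(Z_k)$ is the limiting Gaussian sequence, the finite-dimensional distributions of $(Z_{\lceil Kx\rceil}/(2\sqrt K))_{x>0}$ converge to those of Brownian motion as $K\to\infty$.

\subsection{Relation to other work}\label{ss:related}

\subsubsection{Successive trees}
The closest earlier work is \cite{JS}. It already compares $G_k(t)$ with an IRG of kernel $(t-x\vee y)_+$, dating each vertex by its entry into the `permanent giant' of the previous level. It obtains laws of large numbers for the giants, the edge counts and the weights, with errors $o(1)$. We reprove the parts we need, since we require rates. Our ages are stopping times, which lets us treat all levels with martingales in one filtration. The inequality $\rho_k\le N_k$ used in \S\ref{sec:largek} is the limiting form of a bound in \cite[\S3]{JS}.

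\subsubsection{Fluctuations of a single tree}
The case $k=1$ of our central limit theorem is due to Janson \cite{Janson}, and an expansion of $\E W^n_1$ is in \cite{CFIJS}. Bhamidi, Budhiraja and Sakanaveeti \cite{BBS} prove functional central limit theorems for IRGs with finitely many types, with an application to minimum spanning trees of dense graphs. Here the types form a continuum, and their distribution is itself the fluctuating output of the previous level. A central limit theorem for the minimum spanning arborescence is proved in \cite{BFK}. We know of no earlier fluctuation theorem for $T_k$ with $k\ge2$.

\subsubsection{Forest fires}
From \cite{CRY} we take the exact conditional structure given the ages, the use of the age distribution as the state variable, and the Volterra equation. The curves $s\mapsto w_{k,t}(s)$ are characteristics of a Burgers equation for $Q_{k,s}(h)$. Such characteristics are central to the analysis of forest fires in \cite{RT,CFT}. The comparison of components with branching processes in \S\ref{ss:moments} is a quantitative version of a standard argument; see \cite{BJR}.

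\subsection{Open questions}

\begin{enumerate}
\item The estimate \eqref{eq:bias} is weaker than the expansion known for $k=1$ \cite{CFIJS}, and we do not extend that expansion. Does $n(\E W^n_k-\gamma_k)$ converge?
\item How fast may $k$ grow with $n$ while $\sqrt{n/(4k)}\,(W^n_k-\E W^n_k)$ remains asymptotically standard normal?
\end{enumerate}

\subsection{Overview of the rest of the paper}\label{ss:overview}

Section~\ref{sec:volterra} contains deterministic estimates for \eqref{eq:V}. In \S\ref{sec:ages} we construct the ages and show that their distribution converges with squared error of order $n^{-3/5}$. In \S\ref{sec:clt} we find the martingale and prove Theorems~\ref{thm:weights} and~\ref{thm:forests}. In \S\ref{sec:largek} we study the displacement chain.

\section{The Volterra equation}\label{sec:volterra}

The estimates of this section hold for every $\rho\in\mathcal D$, whether or not the branching process is near criticality. By Fubini's theorem, \eqref{eq:V} is equivalent to
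\begin{equation}\label{eq:V2}
w(x)=h+\int_{[0,t]}(t-x\vee y)\,g(w(y))\,d\rho(y).
\end{equation}
A \emph{subsolution} is a non-negative measurable function satisfying \eqref{eq:V2} with $\le$ in place of $=$.

\begin{lemma}[Basic properties]\label{lem:basic}
Write $Q_t=Q^\rho_t$.
\begin{enumerate}[(i)]
\item There is a solution that dominates every subsolution. This solution and $Q_t(h)$ are non-decreasing in $t$ and in $h$.
\item For $h>0$ the solution is unique. For $0\le h\le h'$,
\begin{equation}\label{eq:sqrt}
Q_t(h')\big(Q_t(h')-Q_t(h)\big)\le2(h'-h),\qquad hQ_t(h')\le h'Q_t(h).
\end{equation}
\item The identity \eqref{eq:Qv} holds.
\item For $0<h\le\tau$,
\begin{equation}\label{eq:integrated}
\int_0^\tau\big(Q_t(h)-Q_t(0)\big)^2dt\le\sqrt2\,h^{3/2}\big(1+\log(\tau/h)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right-hand side of \eqref{eq:V2} is monotone in $w$ and at most $h+t$. Its iterates, started from the constant $h+t$, decrease to a solution that dominates every subsolution. A solution, extended by $0$, is a subsolution for larger $t$ and $h$. As $h\downarrow0$ the largest solutions decrease to a solution with $h=0$, which must be the largest one. Hence $Q_t(h)\downarrow Q_t(0)$.

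(ii) Assume $\rho(t)>0$ and $0<h\le h'$. Let $w$ be any solution for $h$, and let $\tilde w\ge w$ be the largest solution for $h'$. Put $u=g(w)$, $\tilde u=g(\tilde w)$, $Q=\int u\,d\rho>0$ and $\tilde Q=\int\tilde u\,d\rho$, with integrals over $[0,t]$. The kernel in \eqref{eq:V2} is symmetric, so $\int u(\tilde w-h')\,d\rho=\int\tilde u(w-h)\,d\rho$. The derivative of $y/g(y)$ is at least $1/2$, so
\[h'Q-h\tilde Q=\int(u\tilde w-\tilde uw)\,d\rho\ge\frac12\int u\tilde u\,(\tilde w-w)\,d\rho .\]
By \eqref{eq:V}, the functions $u$, $\tilde u$ and $\tilde w-w$ are non-negative and non-increasing. Chebyshev's association inequality, with $\rho(t)\le1$ and $\tilde w-w\ge\tilde u-u$, gives
\[0\le\tfrac12Q\tilde Q(\tilde Q-Q)\le h'Q-h\tilde Q\le(h'-h)Q .\]
This proves \eqref{eq:sqrt} for $h>0$, and the case $h=0$ follows by letting $h\downarrow0$. Taking $h'=h$ gives $Q=\tilde Q$. Then $u=\tilde u$ $d\rho$-a.e., and so $w=\tilde w$.

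(iii) For $h>0$ the function $-\log\E e^{-h|\mathcal T_x|}$ solves \eqref{eq:V2}, by the exponential formula for Poisson processes. So it equals $w(x)$, which gives \eqref{eq:Qv}. Let $h\downarrow0$ for the remaining case.

(iv) Suppose that $Q_t(h)\ge y>0$. The solution for $(t,h)$, extended by $0$, is a subsolution for $(t+h/y,0)$. Hence $Q_{t+h/y}(0)\ge y$. It follows that $\{t:Q_t(0)<y\le Q_t(h)\}$ has diameter at most $h/y$. Therefore
\[\int_0^\tau\big(Q_t(h)-Q_t(0)\big)dt\le\int_0^1\min(\tau,h/y)\,dy=h\big(1+\log(\tau/h)\big).\]
The integrand on the left is at most $\sqrt{2h}$ by \eqref{eq:sqrt}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Let $\rho,\tilde\rho\in\mathcal D$, $\delta=\tilde\rho-\rho$ and $\varepsilon=\int_0^t|\delta(x)|\,dx$. For all $h\ge0$,
\[|Q^{\tilde\rho}_t(h)-Q^\rho_t(h)|\le(8t+2)\varepsilon+2g(h)|\delta(t)| .\]
\end{lemma}

\begin{proof}
Let $(w,q)$ be the largest solution for $\rho$. Put $Q=Q^\rho_t(h)$ and $\tilde Q=Q^{\tilde\rho}_t$. By symmetry it suffices to bound $Q-\tilde Q(h)$ from above, so assume $Q>0$. Let $\hat q(x)=\int_{[0,x]}g(w)\,d\tilde\rho$. Integration by parts gives
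\[|\hat q(x)-q(x)|=\Big|g(w(x))\delta(x)+\int_0^x\delta\,e^{-w}q\,dy\Big|\le g(w(x))|\delta(x)|+Q\varepsilon .\]
Since $g(w)\le h+tQ$, the function $w$ is a subsolution for $\tilde\rho$ with $h$ replaced by $h'=(1+\varepsilon)h+2tQ\varepsilon$. Hence
\[\tilde Q(h')\ge\hat q(t)\ge Q-g(h)|\delta(t)|-\varepsilon .\]
If $\tilde Q(h')<Q/2$, this shows that $Q\le2g(h)|\delta(t)|+2\varepsilon$, which suffices. Otherwise the two inequalities in \eqref{eq:sqrt} give
\[\tilde Q(h')\le\tilde Q((1+\varepsilon)h)+8t\varepsilon\le\tilde Q(h)+(8t+1)\varepsilon .\]
Combining the last two displays proves the lemma.
\end{proof}

\begin{lemma}[Solutions with $h=0$]\label{lem:zero}
Let $(w_t,q_t)$ be the largest solution for $(t,0)$, and let $r(t)=Q^\rho_t(0)$.
\begin{enumerate}[(i)]
\item The function $r$ is continuous, and $r(t)=0$ whenever $\int_0^t\rho(x)\,dx\le1$.
\item For $s\le t$ we have $q_t(s)=Q^\rho_s(w_t(s))\ge r(s)$. If $s<t$ and $w_t(s)=0$, then $r(s)=0$.
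\item For fixed $s$, both $w_t(s)$ and $q_t(s)$ are continuous and non-decreasing in $t\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:stable} with $\tilde\rho=\rho(\cdot-\tau)$, where $0\le\tau\le t$. It gives $|r(t)-r(t-\tau)|\le(8t+2)\tau$. Also $w_t(0)\le g(w_t(0))\int_0^t\rho\,dx$, which forces $w_t=0$ when the integral is at most $1$.

(ii) The restriction of $w_t$ to $[0,s]$ solves \eqref{eq:V} for $(s,w_t(s))$. If $w_t(s)>0$, use uniqueness. If $s<t$ and $w_t(s)=0$, then $q_t=0$ on $[0,t]$, so $r(s)\le r(t)=0$. The case $s=t$ holds by definition.

(iii) For $s\le t\le t'$ we have $0\le q_{t'}(s)-q_t(s)\le r(t')-r(t)$, because $w_{t'}\ge w_t$. Now use (i) and \eqref{eq:V}.
\end{proof}

In particular $\rho_k\in\mathcal D$, and $\rho_k$ is continuous for $k\ge1$. Note that $\bar u_{k,t}(x)$ is the $d\rho_{k-1}$-average over $[0,x]$ of the non-increasing function $g(w_{k,t})$. So $\varphi_{k,t}$ is a continuous non-increasing function from $[0,t]$ to $[0,1]$ that vanishes at $t$. Hence
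\[K_{k,t}(dx)=-d\varphi_{k,t}(x)\]
is a measure on $[0,t]$ of mass at most $1$. For $x\le t$ we also have
\begin{equation}\label{eq:lower}
\bar u_{k,t}(x)\ge\rho_k(t),\qquad w_{k,t}(x)\ge\int_x^t\rho_k(s)\,ds .
\end{equation}

\section{Ages in Kruskal's algorithm}\label{sec:ages}

In \S\ref{ss:apriori} we give two elementary estimates for the forests. We define the ages in \S\ref{ss:pools}, study one age-driven IRG in \S\ref{ss:moments}, and iterate over the levels in \S\ref{ss:conv}. From now on
\[t_n=(\log n)^2,\qquad L=\lceil n^{3/5}\rceil,\qquad h_1=n^{-2/5}.\]
We write $A\lesssim B$ if $A\le C(\log n)^CB$ for all large $n$, where $C$ depends only on the level $k$. In particular such bounds are uniform over times in $[0,t_n]$.

\subsection{Perturbations and tails}\label{ss:apriori}

\begin{lemma}[Changing edges]\label{lem:perturb}
For sets $A,A'$ of timed edges and all $t$,
\[|(\rej A\,\triangle\,\rej A')(t)|\le|(A\triangle A')(t)| .\]
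Adding one edge to $G_1$ increases $|F_k(t)|$ by $0$ or $1$.
\end{lemma}

\begin{proof}
Add to $A$ one edge with time at most $t$. Every rejected edge is still rejected. The quantity $|A(t)|-|(\rej A)(t)|$ is $n$ minus the number of components, so it increases by $0$ or $1$. Hence $(\rej A)(t)$ gains at most one edge and loses none. Both claims follow by iteration.
\end{proof}

We will use two standard facts about a bounded function $X$ of a Poisson process with finite intensity $\mu$; see \cite[Chapters 18 and 19]{LP}. Let $D_zX$ be the change in $X$ caused by adding the point $z$. The Poincar\'e inequality states that $\Var X\le\int\E(D_zX)^2d\mu(z)$. If the intensity is $\lambda\mu$, then the derivative of $\E X$ at $\lambda=1$ is $\int\E D_zX\,d\mu(z)$.

\begin{lemma}[Exponential tails]\label{lem:tails}
For all $n\ge2$, $k\ge1$ and $t\ge0$,
\[\E\big(n-1-|F_k(t)|\big)\le kn\,e^{-t/2k},\qquad \Var|F_k(t)|\le2knt\,e^{-t/2k}.\]
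\end{lemma}

\begin{proof}
Let $d_k(t)=1-\E|F_k(t)|/(n-1)$. Let $p_k(t)$ be the probability that vertices $1$ and $2$ are not connected in $F_k(t)$, with $p_0=0$. The components of $F_k(t)$ refine those of $F_{k-1}(t)$. An edge enters $F_k$ exactly when its ends are connected in $F_{k-1}$ but not in $F_k$. Thus $d_k'=-(p_k-p_{k-1})/2$, and $d_j\le d_k$ for $j\le k$.

A forest with $m+1$ components has at most $\binom{n-m}2$ connected pairs, so $p_k\ge d_k$. Hence $\bar d=d_1+\dots+d_k$ satisfies $\bar d\,'=-p_k/2\le-\bar d/(2k)$. This gives $\bar d(t)\le ke^{-t/2k}$, which is the first claim. As $p_k$ is non-increasing, $p_k(t)\le2\bar d(t-1)\le4ke^{-t/2k}$ for $t\ge1$. The final bound is trivial for $t<1$.

For $X=|F_k(t)|$ we have $D_zX\in\{0,1\}$ by Lemma~\ref{lem:perturb}. Multiplying the intensity by $\lambda$ is equivalent to replacing $t$ by $\lambda t$. Therefore
\[\Var X\le\int\E D_zX\,d\mu(z)=t\frac d{dt}\E|F_k(t)|\le\frac{tn}2\,p_k(t).\qedhere\]
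\end{proof}

\subsection{The ages and the graphs are intertwined}\label{ss:pools}

\begin{definition}[Birth times and pools]
Put $x_0(i)=0$ for all $i$. For $k\ge1$, let $H_k$ be the set of edges $(\{i,i'\},s)$ of $G_1$ with $s>x_{k-1}(i)\vee x_{k-1}(i')$. Let $x_k(i)$ be the first time at which the component of $i$ in $H_k$ has more than $L$ vertices. Such components are called \emph{large}, and the others \emph{small}. Put
\[P_k(t)=\{i:x_k(i)\le t\},\qquad\rho^n_k(t)=\frac{|P_k(t)|}n,\qquad I^n_k(t)=\frac12\int_0^t\rho^n_k(s)^2ds .\]
We call $P_k(t)$ the \emph{pool} at level $k$.
\end{definition}

The pools grow with $t$. We have $P_k(t)\subseteq P_{k-1}(t)$, since vertices outside $P_{k-1}(t)$ are isolated in $H_k(t)$.

\begin{lemma}[Intertwining]\label{lem:inter}
Conditional on $x_k$, the process $H_{k+1}$ has the law of $H(x_k)$.
\end{lemma}

\begin{proof}
Take independent copies $G'$ and $G''$ of $G_1$, and construct a new process in order of time. At time $s$, take edges from $G''$ on pairs inside the current pool $P_k(s-)$, and from $G'$ on all other pairs. The choice is predictable, so the new process has the law of $G_1$.

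An edge with both ends in $P_k(s-)$ changes no pool and no small component at any level $j\le k$. These pools and small components are therefore functions of $G'$ alone. So $x_k$ is independent of $G''$. Finally, $H_{k+1}$ consists of the edges $(\{i,i'\},s)$ of $G''$ with $s>x_k(i)\vee x_k(i')$.
\end{proof}

\subsection{Second moments in an age-driven IRG}\label{ss:moments}

In this subsection we fix deterministic birth times $x$ and a time $t\le t_n$. Let $P=\{i:x(i)\le t\}$ and $\rho(s)=\#\{i:x(i)\le s\}/n$, and write $Q=Q^\rho_t$. Let $C(i)$ be the component of $i$ in $H(x)$ at time $t$. Put
\begin{equation}\label{eq:QY}
\Qh(h)=\frac1n\sum_{i\in P}g(h|C(i)|),\qquad Y=\frac1n\sum_{i\in P}g(h_1|C(i)|)\one\{|C(i)|\le L\}.
\end{equation}

\begin{lemma}[Concentration]\label{lem:conc}
Uniformly in $x$ and $h>0$,
\[\E\big(\Qh(h)-Q(h)\big)^2\lesssim\frac{1+1/h}n,\qquad \E Y^2\lesssim\big(Q(h_1)-Q(0)\big)^2+n^{-4/5}.\]
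\end{lemma}

\begin{proof}
Fix an integer $\ell\ge1$ and let $\eta=(8t^2+2t+2)\ell/n$. By Lemma~\ref{lem:stable}, changing $\rho$ by at most $\ell/n$ in supremum norm changes each $Q(h)$ by at most $\eta$. For $h\ge0$ put
\[p(h)=\rho(t)-Q(h),\qquad A_h=\frac1n\sum_{i\in P}e^{-h|C(i)|}\one\{|C(i)|\le\ell\}.\]
We first show that
\begin{equation}\label{eq:first}
p(h)-e^{-h\ell}\le\E A_h\le p(h)+\eta .
\end{equation}
The lower bound follows from \eqref{eq:Qv}, because $|C(i)|$ is stochastically dominated by $|\mathcal T_{x(i)}|$.

For the upper bound, let $w$ be the largest solution of \eqref{eq:V} for $\rho^-=(\rho-\ell/n)_+$. Passing to $\rho^-$ removes the $\ell$ oldest vertices. Write $w_i=w(x(i))$ and $\kappa_{ii'}=t-x(i)\vee x(i')$.

Explore $C(i_0)$ by processing the discovered vertices one at a time, for one unit of time each. While $i$ is being processed, each undiscovered $i'\in P$ is discovered at rate $\kappa_{ii'}/n$. Let $\tau_i\in[0,1]$ be the processing time that $i$ has received so far, and set
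\[\Xi=\prod_{i\text{ discovered}}\exp\big(-h-(1-\tau_i)(w_i-h)\big).\]
While $i$ is being processed, the drift of $\Xi$ is
\[\Xi\cdot\Big(w_i-h-\frac1n\sum_{i'\in P\text{ undiscovered}}\kappa_{ii'}\,g(w_{i'})\Big).\]
The summand is non-negative and non-increasing in $x(i')$. So as long as at most $\ell$ vertices have been discovered, the sum is at least the sum over $P$ without its $\ell$ oldest vertices. By \eqref{eq:V2} the latter is $n(w_i-h)$. Thus $\Xi$, stopped when more than $\ell$ vertices have been discovered, is a bounded supermartingale. It starts at $e^{-w_{i_0}}$, and it ends at $e^{-h|C(i_0)|}$ if $|C(i_0)|\le\ell$. Summing over $i_0\in P$ gives $\E A_h\le\rho(t)-Q_t^{\rho^-}(h)\le p(h)+\eta$. This proves \eqref{eq:first}.

Now condition on $C(i)=S$, where $|S|\le\ell$. The graph on $P\setminus S$ is again an age-driven IRG, and its birth time distribution is within $\ell/n$ of $\rho$. The vertices of $S$ contribute at most $\ell/n\le\eta$ to $A_h$. By \eqref{eq:first}, the conditional mean of $A_h$ is at most $p(h)+3\eta$. Hence
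\[\E A_h^2\le(p(h)+3\eta)\,\E A_h .\]
Take $\ell=\lceil h^{-1}\log n\rceil$, so that $e^{-h\ell}\le1/n\le\eta$. With \eqref{eq:first} we get $\E(A_h-p(h))^2\le9\eta$ when $\eta\le1$, and this bound is trivial when $\eta>1$. Since $|\rho(t)-\Qh(h)-A_h|\le1/n$, the first claim follows.

For the second claim take $\ell=L$, so that $Y=A_0-A_{h_1}$. Write $d=Q(h_1)-Q(0)$. By \eqref{eq:first}, $\E Y\le d+2\eta$ for large $n$. Removing a set $S$ as above changes $d$ by at most $2\eta$. So the same conditioning gives $\E Y^2\le(d+5\eta)^2$, and $\eta\lesssim n^{-2/5}$.
\end{proof}

\subsection{Convergence of the age distributions}\label{ss:conv}

Write $\Qh_{k,s}$ and $Y_{k,s}$ for the quantities \eqref{eq:QY} in the graph $H_k(s)$, with $P=P_{k-1}(s)$. Put
\[\Theta_k(s)=|\rho^n_k(s)-\rho_k(s)|+|\Qh_{k,s}(h_1)-\rho_k(s)|+\big(Q_{k,s}(h_1)-\rho_k(s)\big)+Y_{k,s}+\frac1n .\]

\begin{proposition}[Convergence of the ages]\label{prop:ages}
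For each $k\ge1$ and every deterministic measurable function $h(s)\ge0$,
\begin{gather}
\E\int_0^{t_n}\one\{h(s)\ge h_1\}\big(\Qh_{k,s}(h(s))-Q_{k,s}(h(s))\big)^2ds\lesssim n^{-3/5},\label{eq:Qconv}\\
\E\int_0^{t_n}\Theta_k(s)^2\,ds\lesssim n^{-3/5}.\label{eq:Theta}
\end{gather}
\end{proposition}

\begin{proof}
We use induction on $k$. Let $\delta=\rho^n_{k-1}-\rho_{k-1}$. Then $\E\int_0^{t_n}\delta^2ds\lesssim n^{-3/5}$, by the induction hypothesis or because $\delta=0$ when $k=1$.

By Lemma~\ref{lem:inter} we may apply Lemma~\ref{lem:conc} conditionally on $x_{k-1}$, with $\rho=\rho^n_{k-1}$. For $h\ge h_1$, its first bound is $\lesssim n^{-3/5}$. Lemma~\ref{lem:stable} and the Cauchy--Schwarz inequality let us replace $\rho^n_{k-1}$ by $\rho_{k-1}$. This proves \eqref{eq:Qconv}.

By \eqref{eq:integrated}, $\int_0^{t_n}(Q^\rho_s(h_1)-Q^\rho_s(0))^2ds\lesssim n^{-3/5}$ for every $\rho\in\mathcal D$. Taking $\rho=\rho_{k-1}$ bounds the third term of $\Theta_k$, and then \eqref{eq:Qconv} bounds the second. Taking $\rho=\rho^n_{k-1}$ and using Lemma~\ref{lem:conc} bounds the fourth. The first is then controlled by $|\rho^n_k(s)-\Qh_{k,s}(h_1)|\le Y_{k,s}+e^{-h_1L}$.
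\end{proof}

For $m\le L$, concavity gives $g(h_1m)\ge m/(2L)$. So, summing over the small components of $H_k(s)$ in $P_{k-1}(s)$,
\begin{equation}\label{eq:small}
\frac1n\sum_{C\text{ small}}|C|^2\le2L\,Y_{k,s}.
\end{equation}

\begin{lemma}[Few edges are misplaced]\label{lem:few}
For each $k\ge1$,
\[\E|(H_{k+1}\triangle\rej H_k)(t_n)|\lesssim n^{2/5},\qquad \E|(G_k\triangle H_k)(t_n)|\lesssim n^{2/5}.\]
\end{lemma}

\begin{proof}
An edge of $H_{k+1}\setminus\rej H_k$ merges two large components of $H_k$. The number of large components increases only when more than $L$ new vertices enter $P_k$. Hence there are at most $n/L$ such edges.

An edge of $\rej H_k\setminus H_{k+1}$ has both ends in one small component. By \eqref{eq:small} and \eqref{eq:Theta}, the expected number of these up to time $t_n$ is at most $L\,\E\int_0^{t_n}Y_{k,s}\,ds\lesssim n^{3/10}$. This proves the first bound. The second follows by induction, using $G_1=H_1$ and Lemma~\ref{lem:perturb}.
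\end{proof}

Let $B_k(t)$ be $|H_k(t)|$ minus its compensator in the natural filtration of $G_1$. Counting the pairs in the pool gives
\begin{equation}\label{eq:B}
|H_k(t)|=nI^n_{k-1}(t)+B_k(t)+O(t).
\end{equation}

\begin{lemma}[The limit objects]\label{lem:limits}
For $k\ge1$ we have $0\le1-N_k(t)\le ke^{-t/2k}$, $\rho_k\le N_k$, $\Lambda(\Omega_k)=1$ and
\begin{equation}\label{eq:mean}
\int_0^\infty\big(1-\rho_k(t)^2\big)\,dt=2k .
\end{equation}
The formulas in Definition~\ref{def:chain} define continuous probability distributions.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, \eqref{eq:Theta} and Lemma~\ref{lem:few}, $\E|F_k(t)|/n\to N_k(t)$. So the first claim follows from Lemma~\ref{lem:tails}.

A spanning forest of $H_k(t)$ has at least $(1-1/L)n\rho^n_k(t)$ edges. It has $|H_k(t)|-|(\rej H_k)(t)|$ edges, and the mean of this is $nN_k(t)+o(n)$. So $\rho_k\le N_k$ almost everywhere, and hence everywhere by continuity.

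Since $t/2-I_k(t)=\sum_{j\le k}N_j(t)\to k$, we get \eqref{eq:mean}. The $s$-marginal of $\Lambda$ on $\Omega_k$ has density $(\rho_{k-1}^2-\rho_k^2)/2$, which has integral $1$.

The functions of $t$ in Definition~\ref{def:chain} are continuous and non-decreasing by Lemma~\ref{lem:zero}(iii). They vanish at the left end of their range. They tend to $1$ by \eqref{eq:lower}, as $\rho_k(t)\to1$.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}

In \S\ref{ss:mart} we derive an exact identity for the number of rejected edges. We linearize it in \S\ref{ss:linear}, compute the limiting covariances in \S\ref{ss:brackets}, and pass to the weights in \S\ref{ss:proofweights}.

\subsection{A martingale along the Volterra solution}\label{ss:mart}

Let $\Phi(y)=y-g(y)$. Then $\Phi(0)=0$, $\Phi'=g$ and
\begin{equation}\label{eq:merge}
\Phi(y+y')-\Phi(y)-\Phi(y')=g(y)g(y').
\end{equation}
Fix $k\ge1$ and $t\le t_n$, and abbreviate $w=w_{k,t}$, $q=q_{k,t}$. Give an edge of $H_k$ with time $s\le t$ the following \emph{score}. The score is $1$ if its ends lie in the same component of $H_k(s-)$. It is $g(w(s)|C|)\,g(w(s)|C'|)$ if they lie in different components $C,C'$. Let $M_k(t)$ be the sum of the scores minus its compensator. For each $t$, this is the terminal value of a martingale in $s\in[0,t]$.

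\begin{proposition}[Expansion of the number of rejected edges]\label{prop:exp}
We have
\begin{equation}\label{eq:exact}
\frac{|(\rej H_k)(t)|}n=\int_{[0,t]}\Phi(w)\,d\rho^n_{k-1}-\frac12\int_0^tq^2\,ds+\frac{M_k(t)}n+R,
\end{equation}
where $\E|R|\lesssim n^{-3/5}$.
\end{proposition}

\begin{proof}
Sums over $C$ run over the components of $H_k(s)$ in $P_{k-1}(s)$. Put
\[U(s)=|(\rej H_k)(s)|+\sum_C\Phi(w(s)|C|).\]
Since $w(t)=0$, we have $U(t)=|(\rej H_k)(t)|$. The process $U$ changes in three ways.
\begin{itemize}
\item A vertex that enters $P_{k-1}$ at time $s\ge0$ adds $\Phi(w(s))$.
\item As $w'=-q$, there is a drift $-nq(s)\Qh_{k,s}(w(s))$.
\item By \eqref{eq:merge}, each edge of $H_k$ adds its score.
\end{itemize}
The compensator of the scores has density $\frac n2\Qh_{k,s}(w(s))^2+nV(s)$, where
\[V(s)=\frac1{2n^2}\sum_C\Big(|C|^2\big(1-g(w(s)|C|)^2\big)-|C|\Big).\]
Completing the square gives \eqref{eq:exact} with
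\[R=\frac12\int_0^tJ(s)^2ds+\int_0^tV(s)\,ds,\qquad J(s)=\Qh_{k,s}(w(s))-q(s).\]

Recall from Lemma~\ref{lem:zero}(ii) that $q(s)=Q_{k,s}(w(s))\ge\rho_k(s)$. Put $h_2=(\log n)/L$, which is less than $h_1$ for large $n$. We bound $J$ in three ranges of $s$.

If $w(s)\ge h_1$, we use \eqref{eq:Qconv}.

If $h_2\le w(s)<h_1$, then
\[\rho^n_k(s)-1/n\le\Qh_{k,s}(w(s))\le\Qh_{k,s}(h_1),\qquad\rho_k(s)\le q(s)\le Q_{k,s}(h_1).\]
So $|J(s)|\le\Theta_k(s)$.

If $w(s)<h_2$, then $0\le\Qh_{k,s}(w(s))\le q(s)+\Theta_k(s)$, so $|J(s)|\le q(s)+\Theta_k(s)$. Moreover, as $q=-w'\le1$,
\begin{equation}\label{eq:end}
\int_0^t\one\{w(s)<h_2\}\,q(s)^2ds\le h_2\lesssim n^{-3/5}.
\end{equation}
With \eqref{eq:Theta}, these bounds give $\E\int_0^tJ^2ds\lesssim n^{-3/5}$.

Next, $|V(s)|\le1/n+n^{-2}\sum_C|C|^2e^{-w(s)|C|}$. By \eqref{eq:small}, the small components contribute at most $2LY_{k,s}/n\le(L/n)^2+\Theta_k(s)^2$. The large components contribute at most $1/n$ if $w(s)\ge h_2$. Otherwise they contribute at most $\rho^n_k(s)^2\le(q(s)+\Theta_k(s))^2$. Now \eqref{eq:Theta} and \eqref{eq:end} give $\E\int_0^t|V|\,ds\lesssim n^{-3/5}$.
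\end{proof}

\subsection{Linearization}\label{ss:linear}

Define
\[\beta^n_k(t)=\frac{B_k(t)-B_{k+1}(t)}{\sqrt n},\qquad\xi^n_k(t)=\frac{M_k(t)-B_{k+1}(t)}{\sqrt n}.\]
Starting from $\alpha^n_0=0$, put
\begin{equation}\label{eq:alpha}
\alpha^n_k(t)=\int\alpha^n_{k-1}(x)\,K_{k,t}(dx)+\xi^n_k(t).
\end{equation}
All of these random variables have mean zero.

\begin{proposition}[Linear expansion]\label{prop:linear}
For each $k\ge1$,
\[\sup_{t\le t_n}\E\big|f^n_k(t)-\big(\alpha^n_{k-1}(t)-\alpha^n_k(t)+\beta^n_k(t)\big)\big|\lesssim n^{-1/10}.\]
\end{proposition}

\begin{proof}
Keep the notation of \S\ref{ss:mart}. Write $\delta=\rho^n_{k-1}-\rho_{k-1}$ and $\varphi=\varphi_{k,t}$. We have $g(w)q=\varphi\rho_{k-1}$ and $2\rho_{k-1}\delta=(\rho^n_{k-1})^2-\rho_{k-1}^2-\delta^2$. Two integrations by parts give
\[\int_{[0,t]}\Phi(w)\,d\delta=\int_0^t\varphi\rho_{k-1}\delta\,dx=\int(I^n_{k-1}-I_{k-1})\,dK_{k,t}-\frac12\int_0^t\varphi\,\delta^2dx .\]
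The last term has mean $\lesssim n^{-3/5}$. Insert this in \eqref{eq:exact}, and use Lemma~\ref{lem:few} and \eqref{eq:B} on the left-hand side. We obtain
\begin{equation}\label{eq:rec}
I^n_k(t)=S(t)+\int(I^n_{k-1}-I_{k-1})\,dK_{k,t}+\frac{\xi^n_k(t)}{\sqrt n}+R',
\end{equation}
where $\E|R'|\lesssim n^{-3/5}$ and $S(t)=\int_{[0,t]}\Phi(w)\,d\rho_{k-1}-\frac12\int_0^tq^2ds$.

The quantity $S(t)$ does not depend on $n$. Taking expectations in \eqref{eq:rec} and letting $n\to\infty$, we see from \eqref{eq:Theta} that $S(t)=I_k(t)$. The measures $K_{k,t}$ are deterministic and have mass at most $1$. So induction on $k$ gives
\[\sup_{t\le t_n}\E\big|\sqrt n\,(I^n_k(t)-I_k(t))-\alpha^n_k(t)\big|\lesssim n^{-1/10}.\]
Finally $|F_k(t)|=|G_k(t)|-|G_{k+1}(t)|$, so the claim follows from Lemma~\ref{lem:few} and \eqref{eq:B}.
\end{proof}

\subsection{The limiting covariances}\label{ss:brackets}

For $\omega=(j,s,m,m')$ put
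\[b_{k,t}(\omega)=\one\{j=k,\ s\le t\},\qquad c_{k,t}(\omega)=\one\{j=k\}\,\Pp_\omega(X_k\le t).\]
Functions with different values of $k$ are orthogonal in $L^2(\Lambda)$. Write
\[\bar q(s)=q_{k,t}(s)+q_{k,t'}(s)-Q_{k,s}\big(w_{k,t}(s)+w_{k,t'}(s)\big).\]
By \eqref{eq:Qv} and the identity $g(y)g(y')=g(y)+g(y')-g(y+y')$,
\begin{equation}\label{eq:inner}
\begin{aligned}
\langle b_{k,t},b_{k,t'}\rangle&=\tfrac12\textstyle\int_0^{t\wedge t'}(\rho_{k-1}^2-\rho_k^2)\,ds,\\
\langle c_{k,t},b_{k,t'}\rangle&=\tfrac12\textstyle\int_0^{t\wedge t'}(q_{k,t}^2-\rho_k^2)\,ds,\\
\langle c_{k,t},c_{k,t'}\rangle&=\tfrac12\textstyle\int_0^{t\wedge t'}(\bar q^{\,2}-\rho_k^2)\,ds .
\end{aligned}
\end{equation}

\begin{lemma}[Convergence of brackets]\label{lem:brackets}
Associate $\beta^n_k(t)$ with $b_{k,t}$, and $\xi^n_k(t)$ with $c_{k,t}$. The predictable covariation of any two of these martingales converges in $L^1$ to the inner product of the associated functions. The same holds at any intermediate time $\tau$, with the inner product restricted to $\{s\le\tau\}$.
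\end{lemma}

\begin{proof}
Each martingale is $n^{-1/2}$ times a compensated sum over the edges of $G_1$, with a predictable integrand bounded by $1$. The covariation of two of them is $\frac12\int ds$ of the average over pairs $(i,i')$ of the product of the integrands, up to $O(1/n)$.

Fix $s<t$. The integrand of $\beta^n_k(t)$ is $\one\{i,i'\in P_{k-1}\}-\one\{i,i'\in P_k\}$. Put
\[\chi_t(i)=\begin{cases}1&i\in P_k,\\ g(w_{k,t}(s)|C(i)|)&i\in P_{k-1}\setminus P_k,\\ 0&\text{otherwise.}\end{cases}\]
We replace the integrand of $\xi^n_k(t)$ by $\chi_t(i)\chi_t(i')-\one\{i,i'\in P_k\}$. This makes a difference only for pairs in one small component and for pairs that meet $P_k$. The average absolute error is at most
\[L/n+4e^{-Lw_{k,t}(s)}\rho^n_k(s).\]
By Lemma~\ref{lem:zero}(ii), either $w_{k,t}(s)>0$ or $\rho_k(s)=0$. So by \eqref{eq:Theta} the error tends to $0$ in $L^1(\Pp\otimes ds)$.

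Both integrands at level $k$ now vanish unless the pair lies in $P_{k-1}$ but not in $P_k$. So products of integrands from different levels vanish. Within one level, the same error bound and \eqref{eq:Qconv} give
\[\frac1n\sum_i\chi_t(i)\to q_{k,t}(s),\qquad\frac1n\sum_i\chi_t(i)\chi_{t'}(i)\to\bar q(s)\]
in $L^1(\Pp\otimes ds)$. When an argument of $\Qh_{k,s}$ is $0$, we use $\Qh_{k,s}(0)=0=\rho_k(s)$ in place of \eqref{eq:Qconv}. Since $\chi_t=1$ on $P_k$, the three averages converge to the three integrands in \eqref{eq:inner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
By Proposition~\ref{prop:linear} we may replace $f^n_k$ by $\alpha^n_{k-1}-\alpha^n_k+\beta^n_k$. By \eqref{eq:alpha}, the resulting statistic is a finite sum of integrals of the $\xi^n_k$ and $\beta^n_k$ against fixed finite signed measures of compact support. It is therefore the terminal value of a martingale with jumps $O(n^{-1/2})$.

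By Lemma~\ref{lem:brackets} and dominated convergence, the predictable quadratic variation of this martingale converges in probability at each time to a continuous deterministic limit. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that the statistic is asymptotically normal. Its limiting variance is the squared $L^2(\Lambda)$ norm of the same linear combination of the $c_{k,t}$ and $b_{k,t}$.

It remains to identify that combination. For a distribution function $F$ on $[0,\infty)$ we have $\int F\,dK_{k,t}=\int_{[0,t]}\varphi_{k,t}\,dF$. So integration against $K_{k,t}$ performs one step of the displacement chain. By induction, $\alpha^n_k(t)$ is associated with $\one\{j\le k\}\Pp_\omega(X_k\le t)$. Hence $\alpha^n_{k-1}(t)-\alpha^n_k(t)+\beta^n_k(t)$ is associated with $\pi_{k,t}$.
\end{proof}

\subsection{The weights}\label{ss:proofweights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
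By Proposition~\ref{prop:linear}, $|\E f^n_k(t)|\lesssim n^{-1/10}$ for $t\le t_n$. Integrate this in \eqref{eq:Wint}. The times $t>t_n$ contribute $O(1/n)$, by Lemmas~\ref{lem:tails} and~\ref{lem:limits}. This proves \eqref{eq:bias}.

By Theorem~\ref{thm:forests}, Lemma~\ref{lem:tails} and Fatou's lemma, $\|\pi_{k,t}\|^2\le2kte^{-t/2k}$. So $\psi_k=\int_0^\infty\pi_{k,t}\,dt$ lies in $L^2(\Lambda)$. The function $\psi_k$ is positive on $\Omega_k$ and vanishes on $\Omega_j$ for $j>k$. Hence the $\psi_k$ are linearly independent, and $\Sigma$ is positive definite.

Let $W^{n,\tau}_k$ be the part of the integral \eqref{eq:Wint} over $[0,\tau]$. For fixed $\tau$, Theorem~\ref{thm:forests} shows that the variables $\sqrt n\,(W^{n,\tau}_k-\E W^{n,\tau}_k)$ are asymptotically jointly normal. Their covariances are the inner products of the functions $\int_0^\tau\pi_{k,t}\,dt$. By Lemma~\ref{lem:tails} and Minkowski's inequality,
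\begin{equation}\label{eq:vartail}
\big(n\Var(W^n_k-W^{n,\tau}_k)\big)^{1/2}\le\int_\tau^\infty\big(2kte^{-t/2k}\big)^{1/2}dt .
\end{equation}
This tends to $0$ as $\tau\to\infty$, uniformly in $n$. With \eqref{eq:bias}, we obtain the central limit theorem in the Poisson model.

Let $X=W^{n,\tau}_k-\E W^{n,\tau}_k$. It depends on a Poisson process of total intensity at most $n\tau/2$, and $|D_zX|\le\tau/n$. The Poincar\'e inequality for $X$ gives $\E X^2=O(n^{-1})$. Applied to $X^2$, it gives $\E X^4=O(n^{-2})$. So $nX^2$ is uniformly integrable, and the covariances converge for fixed $\tau$. By \eqref{eq:vartail}, $n\operatorname{Cov}(W^n_k,W^n_l)\to\Sigma_{kl}$.

For the other two models, split $[0,t_n]$ into $k$ equal intervals. The pairs whose first edge arrives in a given interval form an Erd\H os--R\'enyi graph with edge probability $(1+o(1))t_n/(kn)$. With high probability all $k$ of these graphs are connected. Then, by induction on $j$, the $j$th forest is a spanning tree at the end of the $j$th interval, in both the Poisson and the exponential model.

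The expected number of repeated edges up to time $t_n$ is at most $t_n^2$. By Lemma~\ref{lem:perturb} and \eqref{eq:Wint}, the weights in these two models differ by $O_{\Pp}(t_n^3/n)$. Passing to uniform weights leaves the trees unchanged, and with high probability changes $W^n_k$ by at most $t_n^2/n$.
\end{proof}

\section{The covariance for large $k$}\label{sec:largek}

We prove Theorem~\ref{thm:largek} by showing that $\psi_k$ is close to $2$ on $\Omega_j$ when $k-j$ is large. In this section $C$ denotes absolute constants. We first confine the birth times at level $k$ to a window around $2k$.

\begin{lemma}[A uniform window]\label{lem:window}
For all $k\ge0$ we have $\rho_k(2k+y)=0$ for $y\le-11$, and $1-\rho_k(2k+y)\le4e^{-y/2}$ for all $y$.
\end{lemma}

\begin{proof}
Let $I_*(y)=\log(1+e^{y/2})$ and $p=2I_*'(y)\in(0,1)$. The function $(e^z-1)/z-(e-1)z$ is convex, and at $z=1$ it vanishes and has negative slope. So it is non-negative on $(0,1]$. Taking $z=\sqrt p$ gives
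\[I_*(y+2)-I_*(y)=\log(1+(e-1)p)\le\sqrt{2I_*'(y)} .\]

We claim that $I_k(t)\le I_*(t-2k)$. This holds for $k=0$, and it holds at $t=0$ for every $k$. Assume it for $k-1$, and put $y=t-2k$. Wherever $I_k(t)>I_*(y)$, Lemma~\ref{lem:limits} gives
\[I_k'(t)=\tfrac12\rho_k(t)^2\le\tfrac12N_k(t)^2\le\tfrac12\big(I_*(y+2)-I_*(y)\big)^2\le I_*'(y).\]
So the difference cannot become positive, and the claim follows.

By \eqref{eq:mean}, $\frac12\int_t^\infty(1-\rho_k^2)\,ds=I_k(t)-y/2\le e^{-y/2}$. For $t\ge1$ this gives $1-\rho_k(t)\le\int_{t-1}^\infty(1-\rho_k^2)\,ds\le4e^{-y/2}$. For $t<1$ that bound is trivial.

Also $\rho_k(t)^2\le2I_k(t+1)\le2e^{(y+1)/2}$, so $\int_0^t\rho_k\,ds\le8e^{y/4}$. This is less than $1$ for $y\le-9$. Then $\rho_{k+1}(t)=0$ by Lemma~\ref{lem:zero}(i).
\end{proof}

For $k\ge2$ let $\Pi_k(y,\cdot)$ be the law of $X_k-2k$ given $X_{k-1}=2k-2+y$, under the transition rule $\varphi_{k,t}$. A negative value of $X_{k-1}$ is treated as $0$. Since $\varphi_{k,t}=0$ when $\rho_k(t)=0$, each $\Pi_k$ is a Markov kernel on $[-11,\infty)$. Put $\mathcal V(y)=e^{y/4}$.

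\begin{lemma}[Loss of memory]\label{lem:harris}
For $k\ge2$ and $y\ge-11$ we have $\E(X_k-X_{k-1}\mid X_{k-1}=2k-2+y)\le C$. There is $\vartheta<1$ such that for all $1\le j\le k$ and all probability measures $\mu,\mu'$ on $[-11,\infty)$,
\[\|(\mu-\mu')\Pi_{j+1}\cdots\Pi_k\|_{\mathrm{TV}}\le C\vartheta^{k-j}\int\mathcal V\,d(\mu+\mu').\]
\end{lemma}

\begin{proof}
Let $x=2k-2+y$. By \eqref{eq:lower} and Lemma~\ref{lem:window}, for $z\ge0$,
\[\Pp(X_k>x+z\mid X_{k-1}=x)\le\exp\big(-z+Ce^{-y/2}\big)+Ce^{-(y+z)/2}.\]
This gives the first claim. It also gives
\[\frac{\Pi_k\mathcal V(y)}{\mathcal V(y)}\le e^{-1/2}\Big(1+\tfrac13\exp(Ce^{-y/2})+Ce^{-y/2}\Big).\]
Since $\frac43e^{-1/2}<0.9$, we have $\Pi_k\mathcal V\le0.9\,\mathcal V+C$ for all $k$.

Next let $A\ge5$, $-11\le y\le A$ and $2k+A\le t<t'\le2k+A+1$. Then $\bar u_{k,t'}(x)\ge\bar u_{k,t}(x)\ge\rho_k(t)\ge1/2$. By Lemma~\ref{lem:zero}(ii), $w_{k,t'}(x)-w_{k,t}(x)\ge(t'-t)/2$. Also $w_{k,t'}(x)\le t'-x\le A+14$. Hence
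\[\varphi_{k,t'}(x)-\varphi_{k,t}(x)\ge\tfrac14e^{-A-14}(t'-t).\]
So for $y\le A$, the measure $\Pi_k(y,\cdot)$ dominates a fixed multiple of the uniform law on $[A,A+1]$.

We apply Harris' theorem in the following form \cite[Theorem 1.3]{HM}. Suppose that a Markov kernel $\Pi$ satisfies $\Pi\mathcal V\le\lambda\mathcal V+b$ with $\lambda<1$. Suppose also that $\Pi(y,\cdot)\ge a\nu$ whenever $\mathcal V(y)\le r$, where $a>0$, $\nu$ is a probability measure and $r>2b/(1-\lambda)$. Then $\Pi$ contracts the distance $\int(1+c\mathcal V)\,d|\mu-\mu'|$ by a factor $\vartheta<1$, where $c>0$ and $\vartheta$ depend only on $\lambda,b,a,r$. For large $A$ every $\Pi_k$ satisfies these hypotheses with the same constants, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largek}]
For $k\ge2$, the functions $\rho_{k-1}$ and $q_{k,t}$ are continuous, so
\[\int_0^t\varphi_{k,t}\,d(\rho_{k-1}^2)=2\int_0^tq_{k,t}\,dq_{k,t}=\rho_k(t)^2 .\]
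Thus if $X_j$ has distribution function $\rho_j^2$, then $X_k$ has distribution function $\rho_k^2$ for all $k\ge j$. For this reference chain, \eqref{eq:mean} gives $\E(X_k-X_{k-1})=2$ for $k>j$. Lemma~\ref{lem:window} gives $\E\mathcal V(X_j-2j)\le C$.

Now consider $\omega=(j,s,m,m')$. For $\Lambda$-a.e.\ $\omega$ we have $s\ge2j-13$, and $X_j\ge2j-11$ almost surely, by Lemma~\ref{lem:window}. By \eqref{eq:lower} and the same lemma, for $t\ge s\vee2j$,
\[\Pp_\omega(X_j>t)\le2e^{-w_{j,t}(s)}\le Ce^{-(t-s\vee2j)}.\]
Hence $\psi_j(\omega)\le C$ and $\E_\omega\mathcal V(X_j-2j)\le Ce^{(s-2j)_+/4}$. By Lemma~\ref{lem:harris}, $\psi_k(\omega)\le C$ for $k>j$ as well.

The $s$-marginal of $\Lambda$ on $\Omega_j$ is a probability density bounded by $1-\rho_j(s)\le4e^{-(s-2j)/2}$. So $\int_{\Omega_j}\E_\omega\mathcal V(X_j-2j)\,d\Lambda\le C$. Comparing the law of $X_{k-1}$ with that of the reference chain by Lemma~\ref{lem:harris}, we obtain
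\[\int_{\Omega_j}|\psi_k-2|\,d\Lambda\le C\vartheta^{k-j},\qquad k>j .\]
The same bound holds for $k=j$, because $\psi_j$ is bounded. For $k\le l$ we conclude that
\[|\Sigma_{kl}-4k|\le\sum_{j=1}^k\int_{\Omega_j}|\psi_k\psi_l-4|\,d\Lambda\le C\sum_{j=1}^k\vartheta^{k-j}\le C .\qedhere\]
\end{proof}

\end{document}
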